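# Annular webs modulo essential circles over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queffelec and Wedrich proved that, over $\mathbb C$ and at $q=1$, one evaluation of the essential circles turns annular $\mathfrak{gl}_N$ webs into a presentation of the representations of a Cartan subalgebra. We determine the quotient for every commutative ground ring, every invertible $q$ and every evaluation of the circles. We deduce a necessary and sufficient condition for the Cartan presentation, a closed formula for quantum extremal weight projectors with their exact poles, and presentations for regular centralizers and for tilting modules of quantum Levi subgroups. Roots of unity are allowed throughout.

## 1. Results

### Previous work

Queffelec and Wedrich [QW] work over $\mathbb C$ at $q=1$. They set the essential circles $c_1,\dots,c_{N-1}$ to $0$ and $c_N$ to $(-1)^{N-1}$. They prove that the Karoubi envelope of the quotient is the category of representations of the diagonal torus $\mathbb T$.

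The strongest extension I know is due to Lacabanne, Tubbenhauer and Vaz [LTV]. They present the representations of quantum Cartan and Levi subalgebras by annular webs. Their ground ring is a field containing the parameters of the circles as variables, and either $q$ is not a root of unity, or $q=1$ in characteristic zero. Their proof uses semisimplicity.

Cautis and Kamnitzer [CK] describe the unspecialized annular $SL_N$ category over $\mathbb C(q)$, and raise the possibility of working over $\mathbb Z[q^{\pm1}]$. At $q=1$, fullness on tensor powers of the vector representation is a case of Vust's theorem [KP], extended to fields of positive characteristic by Donkin [Do]. Brundan and Kleshchev [BK] prove a version for degenerate Hecke algebras over $\mathbb C$.

### The main theorem

Put
$$A=\mathbb Z[q^{\pm1}],\qquad R=A[x_1^{\pm1},\dots,x_N^{\pm1}],\qquad Z=R^{S_N}.$$
Let $\mathcal A$ be the annular $\mathfrak{gl}_N$ web category over $A$ (§2). An object $X=(k_1,\dots,k_r)$, with $|k_a|\le N$, stands for a tensor product of exterior powers $\Lambda^k=\Lambda^kV$. Negative entries denote duals. We write $|X|=\sum k_a$ and call $X$ *upward* if all $k_a\ge0$. In terms of weight spaces, put
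$$d(X,Y)=\sum_{\mu\in\mathbb Z^N}\operatorname{rk}X_\mu\cdot\operatorname{rk}Y_\mu .$$
The ring $Z$ acts on morphisms: the elementary symmetric polynomial $e_k(x)$ superposes the circle $c_k$.

Let $\Bbbk$ be any commutative ring with a unit $q$, and let
$$f(t)=t^N-\alpha_1t^{N-1}+\dots+(-1)^N\alpha_N\in\Bbbk[t],\qquad \alpha_N\in\Bbbk^\times .$$
The condition on $\alpha_N$ is forced, because $c_N$ is invertible. Let $\mathcal A_f=\Bbbk\otimes_Z\mathcal A$ be the category obtained by setting $c_k=\alpha_k$. The case treated in [QW] is $(\Bbbk,q,f)=(\mathbb C,1,t^N-1)$.

For a monic polynomial $g$, or a ratio of such, define the *shifts* $g^{[n]}(t)=q^{2n\deg g}g(q^{-2n}t)$. We define a commutative $\Bbbk$-algebra $B_f(X)$ in stages. Start with $f_0=f$. At stage $a$, universally adjoin a monic divisor $Q_a$ of $f_{a-1}$ of degree $|k_a|$, and put
$$f_a=(f_{a-1}/Q_a)\,Q_a^{[\operatorname{sgn}k_a]}.$$
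Finally, set
$$\chi_X=\prod_{k_a>0}Q_a\Big/\prod_{k_a<0}Q_a^{[-1]}\ \in B_f(X)((t^{-1})).$$
Write $\operatorname{Hom}_\chi(B_f(X),B_f(Y))$ for the $\Bbbk$-linear maps $\phi$ satisfying $\phi(\chi_Xb)=\chi_Y\phi(b)$ coefficientwise.

**Theorem A.**
1. $\mathcal A(X,Y)$ is a free $Z$-module of rank $d(X,Y)$.
2. For every $(\Bbbk,q,f)$, the explicit functor $\kappa_f$ of §3 gives isomorphisms
$$\mathcal A_f(X,Y)\ \cong\ \operatorname{Hom}_\chi(B_f(X),B_f(Y)).$$
The right side is a direct summand of $\operatorname{Hom}_\Bbbk(B_f(X),B_f(Y))$.

What is new is that no hypothesis is placed on $\Bbbk$, $q$ or $f$. Over $\mathbb C(q)$, part 1 is a form of Joseph and Letzter's separation of variables theorem; see [Ba].

### Consequences

Let $\operatorname{Kar}$ denote additive idempotent completion. Let $\operatorname{Rep}_\Bbbk\mathbb T$ be the category of $\mathbb Z^N$-graded finitely generated projective $\Bbbk$-modules. If $f=\prod(t-x_i)$ over $\Bbbk$, call $x$ *$m$-regular* when $x_i-q^{2n}x_j$ is a unit for all $i\ne j$ and $|n|<m$.

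**Theorem B (exact range of the Cartan presentation).** Let $f=\prod(t-x_i)$.
1. There is a $\Bbbk$-linear equivalence $\operatorname{Kar}\mathcal A_f\simeq\operatorname{Rep}_\Bbbk\mathbb T$ if and only if $x$ is $m$-regular for all $m$. It can then be chosen to send each $X$ to its underlying graded module.
2. Over a field, $\operatorname{End}_{\mathcal A_f}(V^{\otimes m})$ is semisimple if and only if $x$ is $m$-regular.

For example, over $\mathbb C$ the circle values of [QW] present $\operatorname{Rep}\mathbb T$ exactly when the order of $q^2$ is infinite or prime to $N$.

Let $y_a$ be $q^{-1}$ times the full wrap of the $a$-th strand of $V^{\otimes m}$. Put
$$f[s,t]=\frac{f(t)-f(s)}{t-s},\qquad \delta_m=\prod_{n=1}^{m-1}\prod_{i\ne j}(q^{2n}x_i-x_j)\in Z.$$

**Theorem C (extremal weight projectors).** Whenever $\delta_m$ is invertible in $\Bbbk$, the element
$$T_m=\prod_{a=2}^m\frac{f[y_1,y_a]}{f[y_1,q^{2a-2}y_1]}$$
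is a central idempotent of $\operatorname{End}_{\mathcal A_f}(V^{\otimes m})$. Under Theorem B it projects onto the weights $m\epsilon_1,\dots,m\epsilon_N$. For a prime $\mathfrak p\subset Z$, the generic $T_m$ is defined over $Z_{\mathfrak p}$ if and only if $\delta_m\notin\mathfrak p$.

For $f=t^N-1$ and $q=1$, these are the projectors of [QW].

**Theorem D (regular centralizers).** Let $q=1$, with $\Bbbk$ and $f$ arbitrary. Let $J_f$ be the group scheme of units of $C=\Bbbk[y]/(f(y))$. Sending $V$ to $C$ and the wrap to $y$ defines a fully faithful symmetric monoidal functor $\mathcal A_f\to\operatorname{Rep}_\Bbbk J_f$.

For the last result, let $N=N_1+\dots+N_L$. Choose $u_1,\dots,u_L\in\Bbbk^\times$ such that $u_l-q^{2n}u_{l'}$ is a unit for all $l\ne l'$ and $n\in\mathbb Z$. Put
$$f^{(l)}=\prod_{0\le j<N_l}(t-q^{-2j}u_l),\qquad f=\prod_lf^{(l)}.$$
Let $I_k\subset B_f(\Lambda^k)$ be the ideal of elements vanishing at all divisors $\prod_l\prod_{0\le j<n_l}(t-q^{-2j}u_l)$ with $0\le n_l\le N_l$ and $\sum n_l=k$. By Theorem A, multiplication by $g\in I_k$ is a morphism of $\mathcal A_f$. Let $\mathcal I$ be the ideal generated under composition by all $g\otimes1_X$.

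**Theorem E (Levi subgroups).** There is a $\Bbbk$-linear equivalence
$$\operatorname{Kar}(\mathcal A_f/\mathcal I)\simeq\operatorname{Kar}\big(\Bbbk\otimes_A(\mathcal W_{N_1}\otimes\dots\otimes\mathcal W_{N_L})\big),$$
where $\mathcal W_n$ is the planar $\mathfrak{gl}_n$ web category.

Over a field, the right side is the category of tilting modules for quantum $\bigoplus_l\mathfrak{gl}_{N_l}$. Thus the presentation of [LTV] has a counterpart at all roots of unity and in all characteristics. As in [LTV], we make no monoidal claim about the quotients when $q\neq1$.

## 2. Conventions

**Planar webs.** Let $U$ be Lusztig's $A$-form of quantum $\mathfrak{gl}_N$. Let $\mathcal W=\mathcal W_N$ be the full ribbon subcategory of $U$-modules on the objects $X$. This is the category described by webs; see [CKM], and [El, Br] for the integral statements.

The upward subcategory $\mathcal W^+$ is generated over $A$ by associative merges $\mathsf m_{k,l}$ and coassociative splits $\mathsf s_{k,l}$. We have
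$$\mathsf m_{k,l}\mathsf s_{k,l}=\tbinom{k+l}{k}_q,\qquad \beta_{V,V}=q-\mathsf s_{1,1}\mathsf m_{1,1},$$
where $\beta$ is the braiding and quantum numbers are balanced. The twist $\theta$ acts on $\Lambda^k$ by $\theta_k=q^{k(N-k+1)}$.

The full merge $\mathsf m_k:V^{\otimes k}\to\Lambda^k$ and the full split $\mathsf s_k$ satisfy
$$\mathsf m_k\mathsf s_k=[k]!,\qquad \mathsf s_k\mathsf m_k=[k]!\,\mathsf a_k, \tag{1}$$
where $\mathsf a_k$ is the antisymmetrizing idempotent of the Hecke algebra. By quantum Schur–Weyl duality, the tensor powers of $V$ over $\mathbb Q(q)$ form the tower of Hecke algebras modulo the tensor ideal generated by $\mathsf a_{N+1}$.

Put $D=\Lambda^N$. Then $(\Lambda^k)^*\cong\Lambda^{N-k}\otimes D^{-1}$, and $q^{-|X|}\beta_{D,X}$ is a half-braiding which is the identity for $X=D$. So $\mathcal W$ is obtained from $\mathcal W^+$ by formally inverting $D$, using this half-braiding to move powers of $D$ to the right. Hence a monoidal functor $F$ on $\mathcal W^+$ with $F(D)$ invertible extends to $\mathcal W$ by $F(X\otimes D^{-n})=F(X)\otimes F(D)^{-n}$. Monoidal isomorphisms between such functors extend too.

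**Annular webs.** The category $\mathcal A$ is the affinization of $\mathcal W$. It is obtained by adjoining natural isomorphisms $\tau_{P,X}:P\otimes X\to X\otimes P$, which carry $P$ around the annulus, subject to
$$\tau_{P\otimes P',X}=\tau_{P',X\otimes P}\,\tau_{P,P'\otimes X}.$$
We use two descriptions of $\mathcal A$ proved by Mousaaid and Savage [MS]. Our wraps are the inverses of theirs.

First, $\mathcal A$ is the monoidal category obtained from $\mathcal W$ by adjoining natural automorphisms $\xi_P$, the full wraps, subject to
$$\xi_{P\otimes P'}=\xi_P\otimes\xi_{P'},\qquad 1_P\otimes\xi_{P'}=\beta_{P',P}(\xi_{P'}\otimes1_P)\beta_{P,P'}. \tag{2}$$
Here $\tau_{P,X}=\beta_{P,X}(\xi_P\otimes1)$.

Second, $\mathcal A$ is the horizontal trace of $\mathcal W$. Thus $\mathcal A(X,Y)$ is spanned by the closures
$$\langle P,g\rangle=(\mathrm{ev}\otimes1_Y)(1_{P^*}\otimes g)\big((\tau_{P,P^*}\,\mathrm{coev})\otimes1_X\big),\qquad g\in\mathcal W(P\otimes X,P\otimes Y).$$
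For $a:P'\to P$ and $h:P\otimes X\to P'\otimes Y$, they satisfy
$$\langle P,(a\otimes1)h\rangle=\langle P',h(a\otimes1)\rangle,\qquad \langle P',1\rangle\otimes\langle P,g\rangle=\langle P'\otimes P,1\otimes g\rangle. \tag{3}$$
The essential circle is $c_k=\langle\Lambda^k,1\rangle$, and it acts by $c_k\otimes-$.

**The algebras $B_f(X)$.** Each stage of the construction is a base change of $\mathbb Z[x]^{S_N}\subset\mathbb Z[x]^{S_k\times S_{N-k}}$. This is a Frobenius extension. It has a basis of Schur polynomials in $k$ variables, indexed by the partitions in a $k\times(N-k)$ box. Therefore $B_f(X)$ is a free Frobenius $\Bbbk$-algebra, with a *Schur basis* of products of such polynomials.

Since $f_a$ divides $f_{a-1}f_{a-1}^{[\pm1]}$, every $f_a$ and $Q_a$ divides a product of shifts of $f$. Also $f_r=f\chi_X^{[1]}/\chi_X$. Hence
$$B_f(X\otimes D)=B_f(X),\qquad \chi_{X\otimes D}=f\,\chi_X^{[1]}. \tag{4}$$

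Suppose $f=\prod(t-x_i)$. A *path* for $X$ is a sequence $p=(S_1,\dots,S_r)$ of subsets of $\{1,\dots,N\}$ with $|S_a|=|k_a|$. Put
$$\mu^a=\sum_{b\le a}\operatorname{sgn}(k_b)\sum_{i\in S_b}\epsilon_i,$$
and call $\mu=\mu^r$ the weight of $p$. There are $\operatorname{rk}X_\mu$ paths of weight $\mu$.

A path defines a homomorphism $B_f(X)\to\Bbbk$, written $b\mapsto b(p)$, by
$$Q_a(p)=\prod_{i\in S_a}\big(t-q^{2\mu_i^{a-1}}x_i\big).$$
It sends $\chi_X$ to
$$\chi_\mu=\prod_i\frac{\prod_{0\le n<\mu_i}(t-q^{2n}x_i)}{\prod_{\mu_i\le n<0}(t-q^{2n}x_i)}.$$
Every homomorphism to a field comes from a path. If $x$ is $(\sum|k_a|)$-regular, the Chinese remainder theorem at each stage identifies $B_f(X)$ with the algebra of all functions on paths.

## 3. The functor

Write $B(X)$ for the universal case $\Bbbk=Z$, $f=\prod(t-x_i)$. It embeds in the $R$-valued functions on paths. It is a $Z$-bimodule, with right action through the coefficients of $f_r$. By construction,
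$$B(X\otimes Y)=B(X)\otimes_ZB(Y),\qquad \chi_{X\otimes Y}=\chi_X\otimes\chi_Y.$$
We work in the monoidal category of $Z$-bimodules equipped with a Laurent series $\chi$ of endomorphisms. Morphisms are required to intertwine $\chi$.

For upward $X$, write elements of $B(X)$ as polynomials in variables $y_1,\dots,y_{|X|}$, symmetric in consecutive blocks. The $a$-th block represents the roots of $Q_a$.

**Proposition 1.** There is a monoidal functor $\kappa$ on $\mathcal A$ with $\kappa(X)=B(X)$ and
$$\kappa(\mathsf s_{k,l})g=g\prod_{a\le k<b}(qy_a-q^{-1}y_b),\qquad \kappa(\mathsf m_{k,l})g=\sum_{w\in S_{k+l}/S_k\times S_l}w\left(\frac{g}{\prod_{a\le k<b}(y_a-y_b)}\right).$$
The wrap $\xi_X$ acts by multiplication by $(-q)^{|X|}\chi_X(0)$. Moreover, $\kappa(c_k)=e_k(x)$.

*Proof.* **Merges and splits.** Consider a path $(S,S')$. If $S$ and $S'$ meet, the value of the split there is zero. Otherwise it is
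$$g(S\cup S')\prod_{i\in S,\,j\in S'}(qx_i-q^{-1}x_j). \tag{5}$$
The value of the merge at a set $S''$ is
$$\sum_{S\sqcup S'=S''}g(S,S')\prod_{i\in S,\,j\in S'}(x_i-x_j)^{-1}. \tag{6}$$
So both polynomial operators descend to the algebras $B(X)$. They preserve weights, and hence commute with $\chi$ and with both actions of $Z$. They are visibly associative and coassociative.

The operators $q-\mathsf s_{1,1}\mathsf m_{1,1}$ are the Demazure–Lusztig operators, so they satisfy the Hecke relations. The full split multiplies by $\Pi_k=\prod_{a<b}(qy_a-q^{-1}y_b)$. The full merge is the longest divided difference operator. For these operators, (1) is the standard formula for the antisymmetrizer in the polynomial representation [Ma2, §5.5].

Every path for $V^{\otimes(N+1)}$ repeats an index, so $\Pi_{N+1}$ vanishes on it. Thus $\mathsf a_{N+1}$ acts by zero. Schur–Weyl duality and (1) now give a monoidal functor on $\mathbb Q(q)\otimes\mathcal W^+$ with the stated full merges and splits. By associativity, it has the stated values on all merges and splits.

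These generators preserve the lattices $B(X)$, so the functor is defined over $A$. The object $B(D)$ has inverse $B(D^*)$, so the functor extends to $\mathcal W$. Passing to the complementary divisor identifies $B(N-k,-N)$ with $B(-k)$, compatibly with $\chi$. We may therefore take $\kappa(X)=B(X)$ for all $X$.

**Wraps.** The proposed $\xi$ is invertible and multiplicative. To see that it is natural, clear the denominators of $\chi_X$ and $\chi_Y$ by a product of shifts of $f$, and set $t=0$.

For $P=P'=V$, the second relation in (2) reads $\beta y_1=y_2\beta^{-1}$. It follows from $\partial(y_1g)=g+y_2\partial g$, where $\partial$ is the divided difference. By the hexagon axioms it holds for tensor powers of $V$. By naturality and injectivity of splits it holds for upward objects.

The hexagon axioms also show that, in either variable, the relation for $D$ and $D\otimes P$ implies the relation for $P$. So it holds in general.

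**Circles.** The identity $P_{(1^j)}=e_j$ for Hall–Littlewood polynomials [Ma1, III.2] says
$$\sum_{|S|=j}\ \prod_{a\in S}y_a\prod_{a\in S,\,b\notin S}\frac{qy_a-q^{-1}y_b}{y_a-y_b}=q^{j(k-j)}e_j(y_1,\dots,y_k).$$
Consequently, on $B(\Lambda^k)$,
$$\kappa\big(\mathsf m_{j,k-j}(\xi_{\Lambda^j}\otimes1)\mathsf s_{j,k-j}\big)=q^{j(k-j+1)}e_j(y). \tag{7}$$

For $P=\Lambda^k$, the ribbon structure gives $\mathrm{ev}\,\beta_{P,P^*}\,\mathrm{coev}=\theta_k^{-1}\binom Nk_q$. After tensoring with $D$, the maps $\mathrm{coev}$ and $\mathrm{ev}\,\beta_{P,P^*}$ become multiples of $\mathsf s_{k,N-k}$ and $\mathsf m_{k,N-k}$, because the relevant morphism spaces have rank one. The product of the two scalars must be $\theta_k^{-1}$. Hence
$$c_k\otimes1_D=\theta_k^{-1}\,\mathsf m_{k,N-k}(\xi_{\Lambda^k}\otimes1)\mathsf s_{k,N-k},$$
and (7) gives $\kappa(c_k)=e_k(x)$. ∎

Thus $\kappa$ is $Z$-linear, and we define $\kappa_f=\Bbbk\otimes_Z\kappa$.

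**Lemma 2.** Let $X,Y$ be upward with $|X|=|Y|=m$. Let $\Bbbk$ be a field and let $x$ be $m$-regular. Then the image of $\kappa_f$ contains the $d(X,Y)$-dimensional space of weight-preserving maps $B_f(X)\to B_f(Y)$.

*Proof.* By (7), the image contains all multiplication operators. In particular it contains the projection onto each path.

Suppose $p'$ arises from $p$ by cutting one set into two nonempty disjoint parts. Apply (5) and (6), with $x_i$ replaced by $q^{2\mu_i^{a-1}}x_i$. By $m$-regularity, the split and the merge have nonzero matrix entries between $p$ and $p'$. So both matrix units lie in the image.

Any two paths of the same weight are connected by such moves and their inverses: cut into singletons, and exchange adjacent distinct singletons by passing through their union. ∎

## 4. A bound on the number of generators

**Proposition 3.** The $Z$-module $\mathcal A(X,Y)$ is generated by $d(X,Y)$ elements.

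The use of canonical bases here follows Baumann [Ba] and Xiao–Zhu [XZ]. We need the following standard facts about integrable $U$-modules that are finite free over $A$. Write $\Delta(\lambda)$ for Weyl modules and $\nabla(\lambda)$ for dual Weyl modules.

* **(a)** $\operatorname{Ext}^1(\Delta(\lambda),\nabla(\nu))=0$.
* **(b)** Tensor products of $\Delta$-filtered modules are $\Delta$-filtered, and dually for $\nabla$ [Lu, Ch. 27]. Objects of $\mathcal W$ have both filtrations.
* **(c)** Taking the coefficient of the highest weight vector in the image of the highest weight vector identifies $\operatorname{Hom}_U(\Delta(\lambda),\nabla(\lambda)\otimes M)$ with
$$M[\lambda]=\{v\in M_0:\ E_i^{\lambda_i-\lambda_{i+1}+1}v=0\text{ for all }i\}.$$
This follows from the presentation of $\nabla(\lambda)^*\otimes\Delta(\lambda)$ as a cyclic module, generated over $U$ by the tensor product of the lowest and highest weight vectors [Lu, §23.3].
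* **(d)** Each $\ker E_i^n\subset\nabla(\nu)$ is spanned by a subset of the dual canonical basis [Ka].

*Proof.* Put $M=Y\otimes X^*$ and $d=d(X,Y)=\operatorname{rk}M_0$.

**Step 1.** There are dominant weights $\lambda^1,\dots,\lambda^d$ and vectors $v_j\in M[\lambda^j]$ such that each $M[\lambda]$ is spanned by the $v_j$ with $\lambda-\lambda^j$ dominant.

We prove this for every $\nabla$-filtered module. For $\nabla(\nu)$, use (d), choosing $\lambda^j_i-\lambda^j_{i+1}=\max\{n:E_i^nv_j\ne0\}$. By (a)–(c), the functor $M\mapsto M[\lambda]$ is exact on $\nabla$-filtered modules. So the claim passes to extensions, by lifting each $v_j$ from the quotient to $M[\lambda^j]$.

**Step 2.** For dominant $\lambda$, put
$$P_\lambda=\bigotimes_{i<N}(\Lambda^i)^{\otimes(\lambda_i-\lambda_{i+1})}\otimes D^{\lambda_N}.$$
Every object of $\mathcal W$ is isomorphic to some $P_\lambda$, and $P_\nu\otimes P_\lambda\cong P_{\nu+\lambda}$. There are exact sequences
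$$0\to\Delta(\lambda)\to P_\lambda\to G\to0,\qquad 0\to K\to P_\lambda\to\nabla(\lambda)\to0.$$
Here $G$ is $\Delta$-filtered, $K$ is $\nabla$-filtered, and their factors have highest weights less than $\lambda$.

Regard the $g$ in $\langle P_\lambda,g\rangle$ as a map $P_\lambda\to P_\lambda\otimes M$. Let $\operatorname{lt}(g)\in M[\lambda]$ correspond under (c) to the induced map $\Delta(\lambda)\to\nabla(\lambda)\otimes M$. By (a) and (b), $\operatorname{lt}$ is onto $M[\lambda]$. Clearly $\operatorname{lt}(1_{P_\nu}\otimes g)=\operatorname{lt}(g)$.

Choose $g_j$ on $P_{\lambda^j}$ with $\operatorname{lt}(g_j)=v_j$. We show by induction in the dominance order that every $\langle P_\lambda,g\rangle$ lies in the $Z$-span of the $\langle P_{\lambda^j},g_j\rangle$. By Step 1 and (3), we may subtract a combination of the maps $1_{P_{\lambda-\lambda^j}}\otimes g_j$ and assume $\operatorname{lt}(g)=0$.

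**Step 3.** The composite $P_\lambda\to\nabla(\lambda)\otimes M$ now factors through $G$. Since $\operatorname{Ext}^1(G,K\otimes M)=0$, the resulting map lifts to $G\to P_\lambda\otimes M$. Hence $g=g'+g''$, where $g'$ has image in $K\otimes M$ and $g''$ factors through $G$.

Lift the maps $P_\nu\to\nabla(\nu)$ along a filtration of $K$. This gives a surjection onto $K$ from a direct sum of modules $P_\nu$ with $\nu<\lambda$, and its kernel is $\nabla$-filtered. By (a), $g'$ lifts along this surjection tensored with $M$. So $g'$ is a sum of maps $(a\otimes1)h$ with $a:P_\nu\to P_\lambda$ and $h:P_\lambda\to P_\nu\otimes M$.

Dually, $G$ embeds in such a direct sum with $\Delta$-filtered cokernel. So $g''$ is a sum of maps $ha$ with $a:P_\lambda\to P_\nu$ and $h:P_\nu\to P_\lambda\otimes M$.

By (3), the closure of each term is a closure on some $P_\nu$ with $\nu<\lambda$. This completes the induction. ∎

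## 5. A bound on the commutant

**Proposition 4.** Let $X,Y$ be upward with $|X|=|Y|=m$. Over any field, for any $q$ and $f$,
$$\dim\operatorname{Hom}_\chi(B_f(X),B_f(Y))\le d(X,Y).$$

We construct a basis of $B_f(X)$ adapted to $\chi$, and then use a filtration argument modelled on Ginzburg's [Gi].

Until the last step, work over the graded ring $R^+=A[x_1,\dots,x_N]$ with $f=\prod(t-x_i)$. The variables $x_i,y_a,t$ have degree one. The definition of $B_f(X)$ makes sense over this ring. Call an element of $R^+$ *good* if it is a unit of $A$ times a product of forms $x_i-q^{2n}x_j$ with $i\ne j$.

For an ordered family of variables $z=(z_i)$ and a subset $S=\{i_1<\dots<i_k\}$ of its index set, the factorial Schur polynomial is
$$s_S(y\,|\,z)=\det\Big(\prod_{j<i_b}(y_a-z_j)\Big)_{a,b\le k}\Big/\det\big(y_a^{b-1}\big)_{a,b\le k}.$$
It is homogeneous, symmetric in $y$, and has integer coefficients. Order subsets first by size and then lexicographically. For $|S'|=k$, inspection of the determinant gives
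$$s_S(z_{S'}|z)=0\ \text{ if }S'<S,\qquad s_S(z_S|z)=\prod_{i\in S,\ j\notin S,\ j<i}(z_i-z_j). \tag{8}$$

Let $\Omega=\{\mu\in\mathbb Z_{\ge0}^N:\sum\mu_i=m\}$, and put
$$\ell(\mu)=\sum_{\mu_i>\mu_j}(\mu_i-\mu_j-\mathbf 1_{i>j}).$$

**Lemma 5.** There are a total order on $\Omega$ and polynomials $\sigma_\mu$ over $R^+$, in the coefficients of a monic polynomial $\chi$ of degree $m$, such that:

* $\sigma_\mu$ is homogeneous of degree $\ell(\mu)$;
* $\sigma_\mu(\chi_\nu)=0$ for $\nu<\mu$;
* $\sigma_\mu(\chi_\mu)$ is good.

*Proof.* For $a\ge0$, put $J_a(\mu)=\{i:\mu_i=a\}$. Declare $\nu<\mu$ if $J_a(\nu)<J_a(\mu)$ for the first $a$ at which these sets differ.

Fix $\mu$ and $a$. Write $J_a=J_a(\mu)$, $C_a=\{i:\mu_i\ge a\}$ and $z=(q^{2a}x_i)_{i\in C_a}$. Let $\psi$ be the Euclidean quotient of $\chi$ by
$$\prod_i\ \prod_{0\le n<\min(a,\mu_i)}(t-q^{2n}x_i).$$
Define
$$\varphi_a=\sum_{J\subset C_a,\ |J|=|J_a|}\frac{s_{J_a}(z_J|z)\prod_{j\in J}\psi(z_j)}{\prod_{j\in J,\ i\in C_a\setminus J}(z_j-z_i)},\qquad \sigma_\mu=\prod_{a=0}^m\varphi_a.$$

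Each $\varphi_a$ is a polynomial. Indeed, apply the merge operator of Proposition 1 to $s_{J_a}(y|z)\prod_{b\le|J_a|}\psi(y_b)$, in $|C_a|$ variables $y$, and then substitute $y=z$.

Since $\deg\psi=\sum_{i\in C_{a+1}}(\mu_i-a)$, we have
$$\deg\varphi_a=\sum_{j\in J_a,\ i\in C_{a+1}}(\mathbf 1_{i<j}+\mu_i-a-1).$$
These degrees add up to $\ell(\mu)$.

Suppose $J_b(\nu)=J_b$ for all $b<a$. At $\chi=\chi_\nu$ we then have
$$\psi=\prod_{i\in C_a}\ \prod_{a\le n<\nu_i}(t-q^{2n}x_i).$$
So only subsets $J\subset J_a(\nu)$ contribute to $\varphi_a$. If $J_a(\nu)<J_a$, there is either no such subset, or there is one and its term vanishes by (8).

If $\nu=\mu$, only $J=J_a$ contributes. The factors with $n=a$ cancel the denominator, and what remains is good. ∎

**Lemma 6.** $B_f(X)$ has an $R^+$-basis $b_p=\sigma_{\operatorname{wt}p}\,g_p$, indexed by paths. For a total order on paths refining the order on weights, $b_p(p')=0$ when $p'<p$, and $b_p(p)\ne0$.

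*Proof.* Write $i\prec_\mu j$ if $\mu_i>\mu_j$, or if $\mu_i=\mu_j$ and $i<j$. For $p=(S_1,\dots,S_r)$, put
$$g_p=\prod_a s_{S_a}\big(\text{roots of }Q_a\ \big|\ (q^{2\mu_i^a-2}x_i)_i\big),$$
where the $a$-th factor uses the order $\prec_{\mu^a}$.

Compare two paths of equal weight at the last step $a$ where they differ. They have the same $\mu^a$, and we order them by comparing their sets $S_a$ with respect to $\prec_{\mu^a}$. By (8) and Lemma 5, the matrix $(b_p(p'))$ is triangular with good diagonal entries.

We claim that
$$\deg b_p=\sum_a\#\{(i,j):i\in S_a,\ j\notin S_a,\ i\prec_{\mu^{a-1}}j\}. \tag{9}$$
Write $\ell(\mu)$ as the sum of its increments along $p$. At step $a$, only pairs $i\in S_a$, $j\notin S_a$ contribute. For such a pair put $e=\mu^{a-1}_i-\mu^{a-1}_j-\mathbf 1_{i>j}$. Then $i\prec_{\mu^{a-1}}j$ exactly when $e\ge0$. The pair contributes $\max(e,-e-1)$ to $\ell(\mu^{a-1})$, and step $a$ raises $e$ by one. Its contributions are therefore:

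| | to the increment of $\ell$ | to $\deg g_p$ |
|---|---|---|
| $e\ge0$ | $1$ | $0$ |
| $e=-1$ | $0$ | $0$ |
| $e\le-2$ | $-1$ | $1$ |

This proves (9).

Average (9) over $S_a$, keeping the earlier steps fixed. The mean degree of the $b_p$ is then $\frac12\sum_ak_a(N-k_a)$, which is also the mean degree of the Schur basis.

So the matrix expressing the $b_p$ in the Schur basis has determinant of degree zero, that is, in $A$. Evaluating on paths shows that this determinant divides $\prod_pb_p(p)$. This product is good, so one of its coefficients is a unit of $A$. Hence the determinant is a unit. ∎

*Proof of Proposition 4.* List $\Omega$ increasingly as $\nu_1,\dots,\nu_n$, and put
$$\mathfrak a_j(X)=\sum_{i\ge j}\sigma_{\nu_i}B_f(X).$$
Over $R^+$, this ideal contains every $b_p$ of weight at least $\nu_j$. Its elements vanish on paths of smaller weight, so by triangularity these $b_p$ span it. This description survives base change.

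Now pass to the given field, extended so that $f$ splits. We obtain
$$\dim\mathfrak a_j(X)/\mathfrak a_{j+1}(X)=\operatorname{rk}X_{\nu_j},$$
and likewise for $Y$. Since $B_f(Y)$ is Frobenius, an ideal and its annihilator have complementary dimensions. So the space
$$\sigma_{\nu_j}\operatorname{Ann}\mathfrak a_{j+1}(Y)\ \cong\ \operatorname{Ann}\mathfrak a_{j+1}(Y)/\operatorname{Ann}\mathfrak a_j(Y)$$
has dimension $\operatorname{rk}Y_{\nu_j}$.

Let $F_j$ consist of the $\phi\in\operatorname{Hom}_\chi$ that kill $\mathfrak a_{j+1}(X)$. Then $F_0=0$ and $F_n=\operatorname{Hom}_\chi$. Every $\phi$ commutes with the $\sigma_\nu$, so $\phi\in F_j$ has image in $\operatorname{Ann}\mathfrak a_{j+1}(Y)$. Restriction therefore gives an injection
$$F_j/F_{j-1}\hookrightarrow\operatorname{Hom}\big(\mathfrak a_j(X)/\mathfrak a_{j+1}(X),\ \sigma_{\nu_j}\operatorname{Ann}\mathfrak a_{j+1}(Y)\big).$$
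Summing dimensions proves the bound. ∎

## 6. Proof of Theorem A

If $|X|\ne|Y|$, then $\mathcal A(X,Y)=0$. Comparing the leading terms of $\chi_X$ and $\chi_Y$ shows that $\operatorname{Hom}_\chi=0$ too.

The functor $-\otimes D$ is a $Z$-linear autoequivalence of $\mathcal A$, and by (4) it does not change $\operatorname{Hom}_\chi$. So we may assume that $X$ and $Y$ are upward, with $|X|=|Y|=m$. Put $d=d(X,Y)$.

**The commutant commutes with base change.** The module $H=\operatorname{Hom}_\chi(B(X),B(Y))$ is the kernel of the map of finite free $Z$-modules
$$\operatorname{Hom}_Z(B(X),B(Y))\longrightarrow\operatorname{Hom}_Z(B(X),B(Y))^{\oplus m}$$
given by commutators with the coefficients of $\chi$.

By Proposition 4, its nullity is at most $d$ at every point of $\operatorname{Spec}Z$. By Lemma 2, its nullity is at least $d$ at the generic point, and hence at every point. So the map has constant rank. Since $Z$ is a noetherian domain, its cokernel is projective.

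It follows that $H$ is a projective direct summand of rank $d$, and that
$$\Bbbk\otimes_ZH=\operatorname{Hom}_\chi(B_f(X),B_f(Y))$$
for every $Z$-algebra $\Bbbk$.

**Webs give the whole commutant.** Proposition 3 provides maps
$$Z^d\twoheadrightarrow\mathcal A(X,Y)\xrightarrow{\ \kappa\ }H.$$
It suffices to show that the composite is an isomorphism. We may check this after the faithfully flat extension $Z\subset R$.

The determinant of the composite is a section of a line bundle on $\operatorname{Spec}R$. By Lemma 2, its zero locus lies in the union of the irreducible hypersurfaces
$$x_i=q^{2n}x_j\qquad(i\ne j,\ |n|<m).$$
By Krull's principal ideal theorem, the zero locus is a union of some of these hypersurfaces. Each of them contains the point $q=x_1=\dots=x_N=1$. It is therefore enough to prove that $\kappa_f$ is onto $\operatorname{Hom}_\chi$ when
$$\Bbbk=\mathbb C,\qquad q=1,\qquad f=(t-1)^N.$$

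In this case $X$ and $Y$ are retracts of $V^{\otimes m}$, so we may take $X=Y=V^{\otimes m}$. Then $B_f(X)=C^{\otimes m}$, where $C=\mathbb C[y]/(f)$. Crossings act as flips and wraps as the $y_a$.

The centralizer of $y$ in $GL(C)$ is $C^\times$. An element $g\in C^\times$ acts on $C^{\otimes m}$ by $\prod_ag(y_a)$, which is a polynomial in the coefficients of $\chi$. So every element of $\operatorname{Hom}_\chi$ commutes with $C^\times$.

Vust's theorem ([KP]; see also [BK, §2]) states that the commutant on $C^{\otimes m}$ of the centralizer of a complex matrix $y$ is generated by $S_m$ and $y_1,\dots,y_m$. Hence $\kappa_f$ is onto. ∎

## 7. Proofs of the consequences

### Theorem B

Suppose $x$ is $m$-regular for all $m$. Then $B_f(X)$ is the free module on paths, graded by weight.

Modulo any maximal ideal, the sets $q^{2\mathbb Z}x_i$ are disjoint, and $\mu_i$ is the total order of vanishing of $\chi_\mu$ on the $i$-th set. So for $\mu\ne\nu$, the coefficients of $\chi_\mu-\chi_\nu$ generate the unit ideal. Thus $\operatorname{Hom}_\chi$ consists exactly of the graded maps. Every weight occurs in some $X$, so Theorem A gives the equivalence.

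Next let $\Bbbk$ be a field. If $x$ is $m$-regular, Lemma 2 and Theorem A identify $\operatorname{End}(V^{\otimes m})$ with a product of matrix algebras.

Otherwise $x_j=q^{2n}x_i$ for some $i\ne j$ and $0\le n<m$. Then
$$\chi_{m\epsilon_i}=\chi_{n\epsilon_i+(m-n)\epsilon_j}.$$
Let $E\subset B_f(V^{\otimes m})$ be the subalgebra generated by the coefficients of $\chi$. By Theorem A, it lies in the centre of $\operatorname{End}(V^{\otimes m})$.

The ideals $\mathfrak a_j(V^{\otimes m})$ of §5 decrease strictly. So the $\sigma_\mu$ are linearly independent in $E$, and $\dim E\ge|\Omega|$. On the other hand, every maximal ideal of $E$ lies under one of $B_f(V^{\otimes m})$. It is therefore given by some $\chi_\mu$ and has residue field $\Bbbk$. There are fewer than $|\Omega|$ of these. So $E$ contains a nonzero nilpotent, and $\operatorname{End}(V^{\otimes m})$ is not semisimple. This proves part 2.

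Finally, suppose that an equivalence as in part 1 exists. Then each $\operatorname{End}(V^{\otimes m})$ is a finite product of endomorphism algebras of finitely generated projective modules. It is thus semisimple modulo every maximal ideal of $\Bbbk$. By part 2, all $x_i-q^{2n}x_j$ with $i\ne j$ are units. ∎

### Theorem C

By Theorem A, $f(y_1)=0$. The norm of $f[y_1,q^{2n}y_1]$ from $Z[y_1]/(f)$ to $Z$ is $\prod_{i\ne j}(q^{2n}x_i-x_j)$. So $T_m$ is defined over $Z[\delta_m^{-1}]$.

On a path beginning with $i$, we have $f[y_1,t]=\prod_{j\ne i}(t-x_j)$. On the constant path, every factor of $T_m$ equals $1$. On any other path, the first step $a$ with an index $j\ne i$ has $y_a=x_j$, so $T_m$ vanishes.

Thus $\kappa(T_m)$ is the projection onto the weights $m\epsilon_i$. By faithfulness, $T_m$ is a central idempotent over $Z[\delta_m^{-1}]$. It remains one after base change.

Conversely, suppose $\delta_m\in\mathfrak p$. A prime $\mathfrak P\subset R$ above $\mathfrak p$ contains some $q^{2n}x_i-x_j$ with $i\neq j$ and $1\le n<m$. The constant path at $i$, and the path with $n$ entries $i$ followed by $m-n$ entries $j$, give the same evaluation modulo $\mathfrak P$. But $\kappa(T_m)(1)$ takes the values $1$ and $0$ on them. So it does not lie in $Z_{\mathfrak p}\otimes_Z B(V^{\otimes m})$. ∎

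### Theorem D

At $q=1$, webs act on tensor products of exterior powers of $C$ and their duals in the usual way. Let $\xi$ act as $y\in J_f(\Bbbk)$. This satisfies (2) and sends $c_k$ to $\operatorname{tr}\Lambda^k(y)=\alpha_k$. We obtain a symmetric monoidal functor $\Phi:\mathcal A_f\to\operatorname{Rep}_\Bbbk J_f$.

The two actions of $Z$ on $B(X)$ agree at $q=1$, so $\kappa_f$ is a monoidal functor to $\Bbbk$-modules. Its full merge $C^{\otimes k}\to B_f(\Lambda^k)$ is alternating. It sends the tensors $y^{n_1}\otimes\dots\otimes y^{n_k}$ with $N>n_1>\dots>n_k\ge0$ to the Schur basis. Hence it induces an isomorphism $\Lambda^kC\cong B_f(\Lambda^k)$.

Under this isomorphism, the full split is antisymmetrization and the wrap is $\Lambda^k(y)$. Full merges are split surjective and full splits are split injective, so associativity matches all merges and splits. By §2, $\Phi\cong\kappa_f$ as functors to $\Bbbk$-modules.

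It remains to identify $J_f$-equivariance with commuting with $\chi$. After tensoring with a power of $D$, it is enough to treat upward objects. Over any $\Bbbk$-algebra, a point $g$ of $J_f$ acts by $\prod_ag(y_a)$, which is a polynomial in the coefficients of $\chi$. Conversely, the point $t-y$ over $\Bbbk[t,f(t)^{-1}]$ acts by $\chi(t)$. Theorem A now shows that $\Phi$ is fully faithful. ∎

### Theorem E

**Step 1: the case $L=1$.** Put $u=u_1$ and $w=q^{1-N}u$. The identity $\theta_{P\otimes P'}=\beta_{P',P}\beta_{P,P'}(\theta_P\otimes\theta_{P'})$ shows that
$$\tau_{P,X}\longmapsto\beta_{P,X}(w^{|P|}\theta_P\otimes1)$$
extends the natural functor $\mathcal W\to\Bbbk\otimes_A\mathcal W$ to $\mathcal A$. This extension sends $c_k\otimes1_X$ to $w^k\binom Nk_q=\alpha_k$. By (7), it sends the endomorphism $e_j(y)\otimes1_X$ of $\Lambda^k\otimes X$ to
$$u^jq^{-j(k-1)}\tbinom kj_q=e_j(u,q^{-2}u,\dots,q^{2-2k}u).$$
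So it factors through $\mathcal A_f/\mathcal I$, and is a left inverse of $\Bbbk\otimes\mathcal W\to\mathcal A_f/\mathcal I$.

Modulo $\mathcal I$, each $\tau_{\Lambda^k,X}$ is a unit multiple of a braiding. These morphisms, their inverses and planar webs generate $\mathcal A_f$. So $\Bbbk\otimes\mathcal W\to\mathcal A_f/\mathcal I$ is also full, and is an equivalence.

**Step 2: factorization.** We use the following form of the Chinese remainder theorem. Let $G_1,\dots,G_L\in E[t]$ be monic and pairwise comaximal, and let $Q$ be a monic divisor of their product. After decomposing $E$ by idempotents, $Q$ factors uniquely into monic divisors of the $G_l$. The $l$-th factor is the characteristic polynomial of $t$ on the summand $E[t]/(Q,G_l)$ of $E[t]/(Q)$.

Shifts of distinct $f^{(l)}$ are comaximal. Applying this fact at each stage gives
$$B_f(X)=\prod_{X=X^1+\dots+X^L}\ \bigotimes_lB_{f^{(l)}}(X^l),\qquad \chi_X=\prod_l\chi^{(l)}, \tag{10}$$
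where $\chi^{(l)}=\chi_{X^l}$ on each factor. The sum $X^1+\dots+X^L$ is entrywise. Each entry of $X^l$ has absolute value at most $N_l$, and is zero or has the sign of the corresponding entry of $X$.

We claim that a map $\phi\in\operatorname{Hom}_\chi$ intertwines each $\chi^{(l)}$. We may assume $|X|=|Y|$. Let $E\subset B_f(X)\times B_f(Y)$ be the subalgebra of pairs intertwined by $\phi$. Choose products $G_l,G_l'$ of shifts of $f^{(l)}$ such that, on every factor, $G_l'\chi^{(l)}$ is a polynomial dividing $G_l$.

Then $\chi\prod G_l'$ is a monic divisor of $\prod G_l$ in $E[t]$. It factors over $E$, and by uniqueness its factors are the $G_l'\chi^{(l)}$. So $\chi^{(l)}$ has coefficients in $E$, as claimed.

By the direct summand assertion of Theorem A, the maps between two factors of (10) that intertwine every $\chi^{(l)}$ form the tensor product of the individual spaces $\operatorname{Hom}_\chi$. Theorem A therefore gives a fully faithful functor
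$$\mathcal A_f\longrightarrow\operatorname{Kar}\Big(\bigotimes_l\mathcal A_{f^{(l)}}\Big),\qquad X\longmapsto\bigoplus(X^1,\dots,X^L).$$
Every tuple of objects is a summand of the image of its concatenation. So this functor induces an equivalence of Karoubi envelopes.

**Step 3: the ideals.** Apply (10) to $X=\Lambda^k$. On each factor, $I_k$ is the sum of the ideals generated by the corresponding ideals $I_{n_l}$ for the $f^{(l)}$. Hence the image of $\mathcal I$ generates the sum of the ideals $\mathcal I$ of the categories $\mathcal A_{f^{(l)}}$. Passing to quotients and applying Step 1 to each factor proves the theorem. ∎
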